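\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Translations in simply transitive affine groups\\ of symplectic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
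\maketitle

\begin{abstract}\noindent
An Abelian simply transitive group of affine symplectic transformations of
$\bR^{2n}$ contains an $n$-dimensional group of translations. We remove the
commutativity assumption. If the commutator subgroup has dimension at most
$d\ge1$, the least possible dimension of the translation subgroup is $n/d$, up
to an error depending only on $d$. Two-step nilpotent groups always contain
translations, but there is a unipotent group on $\bR^{28}$ which contains none.
Its construction also disproves the linear dependence conjecture for quadratic
homogeneous maps with nilpotent Jacobian.
\end{abstract}

\section{Introduction}
Auslander \cite{A} conjectured that a nilpotent group which acts simply
transitively by affine transformations contains nontrivial translations. Fried
\cite{F} found a counterexample in dimension four. (See \cite{MK} for more
examples, and \cite{DDI} for two-step nilpotent ones.) This paper is concerned
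with groups {\em of symplectic type}, that is, with groups whose linear parts
preserve a symplectic form.

The Abelian simply transitive groups of symplectic type were classified by Baues
and Cort\'es \cite{BC}. Such a group is given by a cubic form on $\bR^{2n}$, and
the main theorem of \cite{BC} says that the support of this form is isotropic.
Equivalently, the group contains a Lagrangian subspace of translations. Beyond
the Abelian case, central translations are known to exist under additional
assumptions on the induced left-invariant connection. Valencia \cite{V} treats
bi-invariant connections, and Boucetta, El Ouali and Lebzioui \cite{BEL} treat
the connection which is canonically attached to a symplectic Lie group. In both
cases the groups can then be built by double extensions. For the
pseudo-Riemannian analogue on two-step nilpotent groups see \cite{BL}. We ask
how many translations there must be if nothing is assumed about the connection,
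and whether Auslander's conjecture holds for groups of symplectic type.

The second question is related to a problem on polynomial maps. The moment map of
a simply transitive group of symplectic type is a quadratic map with constant
Jacobian determinant, and translations correspond to linear relations between
the quadratic parts of its components. The {\em homogeneous dependence problem}
\cite[Problem 7.1.5]{E} asks whether the components of a homogeneous polynomial
map with nilpotent Jacobian matrix are always linearly dependent. De Bondt
\cite{dB} gave counterexamples, among them cubic ones. To our knowledge the
quadratic case has remained open; see \cite{dB2} for results in small rank and
\cite{U} for the relation with commutative Engel algebras. A symplectic group
without translations therefore requires a quadratic counterexample, and we shall
construct one.

\tableofcontents

\subsection{Statement of main results and outline of the paper}
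\paragraph{Groups with translations}
Let $\tau(n,d)$ be the least dimension of the translation subgroup of a simply
transitive group of symplectic type on $\bR^{2n}$ whose commutator subgroup has
dimension at most $d$. It follows from \cite{BC} that $\tau(n,0)=n$. After the
preparations of section \ref{prelim}, we determine the growth of $\tau(n,d)$ for
every $d$ (compare Theorem \ref{lowerThm} and Proposition \ref{sharpProp}).

\begin{Th}\label{main1}
For all $n,d\ge1$,
\[ \frac nd-5d^5\;\le\;\tau(n,d)\;\le\;\frac nd+3d\,. \]
The lower bound holds even for the central translations, and the upper bound
holds even among nilpotent groups of class at most two.
\end{Th}

The lower bound needs no nilpotency assumption. Its proof produces a large
isotropic subspace in the support of the centre, and in the Abelian case it
reduces to the isotropy theorem of \cite{BC}. If $d$ is large compared with $n$,
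the bound gives no information. In section \ref{twostep} we prove, by a different
argument (compare Theorem \ref{descentThm}):

\begin{Th}\label{main2}
Every simply transitive group of symplectic type on $\bR^{2n}$, $n\ge1$, which is
nilpotent of class at most two contains a one-parameter group of central
translations.
\end{Th}

By \cite{DDI} this is false without the symplectic form.

\paragraph{Groups without translations}
In section \ref{without} we show that Auslander's conjecture fails for groups of
symplectic type.

\begin{Th}\label{main3}
For $n=14$ and for every $n\ge41$ there is a unipotent simply transitive group of
symplectic type on $\bR^{2n}$ which contains no translation except the identity.
For $n\ge41$ it can be chosen nilpotent of class at most five.
\end{Th}

The group on $\bR^{28}$ comes from an explicit polynomial automorphism of
$\bR^{14}$. This automorphism settles the quadratic dependence problem.

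\begin{Th}\label{main4}
Over any field and in every dimension $N\ge14$ there is a polynomial automorphism
$x\mapsto x+Q(x)$ such that $Q$ is homogeneous quadratic, the Jacobian matrix of
$Q$ is nilpotent, and the $N$ components of $Q$ are linearly independent.
\end{Th}

We do not decide whether groups of nilpotency class three or four must contain
translations, and we do not claim that the dimensions $14$ and $28$ are minimal.

\section{Simply transitive groups of symplectic type}\label{prelim}
Let $(V,\omega)$ be a real symplectic vector space of dimension $2n>0$, and let
$H$ be a connected Lie subgroup of $\mathrm{Sp}(V)\ltimes V$ which acts simply
transitively on $V$. The facts collected in this section are known. We include
the short proofs.

\subsection{The associated product}
Evaluation at $0$ identifies the Lie algebra $\gh$ of $H$ with $V$. Thus
$\gh=\{(S_X,X)\mid X\in V\}$ for a linear map $S:V\to\gsp(V)$. We write
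$XY:=S_XY$, and $AB$ denotes the span of all products of elements of two
subspaces $A,B$. The Lie bracket on $V$ satisfies
\begin{equation}\label{basic}
[X,Y]=XY-YX\,,\qquad [S_X,S_Y]=S_{[X,Y]}\,,\qquad
\omega(XY,Z)=-\omega(Y,XZ)\,.
\end{equation}
The Lie algebra of the translation subgroup is $\ker S$. Since $\omega(XY,Z)$ is
symmetric in $Y,Z$, we have
\begin{equation}\label{cocycle}
\omega([X,Y],Z)+\omega([Y,Z],X)+\omega([Z,X],Y)=0\,.
\end{equation}
Let $\gz$ be the centre of $\gh$, and put
\[ \gd:=[V,V]\,,\qquad \ga:=\gd^\perp\,,\qquad d:=\dim\gd\,,\qquad
r:=\dim V/\gz\,. \]

\begin{Lem}\label{aLemma}
We have $\gz\subset\ga$, $[\ga,\ga]=0$ and $r\le d(d+3)/2$. The subspace $\ga\ga$
is isotropic.
\end{Lem}

\begin{proof}
The first two claims follow from \eqref{cocycle}. The same identity shows that
for $a\in\ga$ the form $\omega([a,X],Y)$ is symmetric. It vanishes for $X\in\ga$,
and it is zero only if $a\in\gz$. So $\ga/\gz$ embeds into $S^2(V/\ga)^*$, and
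$r\le d+d(d+1)/2$.

The last claim is proved by the argument of \cite{BC}. For $a_i\in\ga$ the
expression
\[ \omega(a_1a_2,a_3a_4)=-\omega(a_2,S_{a_1}S_{a_3}a_4) \]
is symmetric in $a_1,a_2$ and in $a_1,a_3,a_4$, hence totally symmetric. It also
changes sign when the two pairs are exchanged, so it vanishes.
\end{proof}

\begin{Lem}[Scheuneman \cite{S}]\label{unipLemma}
If $H$ is nilpotent, then $H$ is unipotent. In particular all $S_X$ are
nilpotent.
\end{Lem}

\begin{proof}
The Zariski closure of $H$ is a connected nilpotent algebraic group, so its
semisimple elements form a central torus defined over $\bR$. The fixed points of
this torus form a nonempty affine subspace defined over $\bR$. This subspace is
$H$-invariant and hence contains $V$. So the torus is trivial.
\end{proof}

\subsection{Quadratic Hamiltonians}
The Poisson algebra of polynomials of degree at most two on $V$, taken modulo
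constants, is the Lie algebra of $\mathrm{Sp}(V)\ltimes V$. Translations
correspond to linear polynomials. Our sign convention is $\{p,q\}=1$ if $p$ is the
momentum conjugate to $q$. All our examples are obtained from the next lemma,
whose first part is a special case of a completeness criterion in \cite{GH}.

\begin{Lem}\label{hamLemma}
Let $h_1,\dots,h_{2n}$ be polynomials of degree at most two with linearly
independent differentials at $0$. Suppose that, modulo constants, they span a
nilpotent Lie algebra. Then their Hamiltonian vector fields generate a unipotent
simply transitive group $H$ of symplectic type. The translations in $H$ form a
vector group, whose dimension is that of the space of linear relations between
the quadratic parts of the $h_i$.
\end{Lem}

\begin{proof}
Let $X_i$ be the Hamiltonian vector fields, and let
$\Delta=\omega^n(X_1,\dots,X_{2n})$. Since $X_i$ preserves $\omega$, we have
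$X_i\Delta=\tr(\ad X_i)\Delta=0$. As $\Delta(0)\ne0$, the polynomial $\Delta$ is
constant near $0$, and hence is a nonzero constant. So all orbits are open and $H$
is transitive. The orbit map $H\to V$ is a covering, hence a diffeomorphism. By
Lemma \ref{unipLemma}, $H$ is unipotent. Therefore $H=\exp\gh$, and $\exp(S_X,X)$
is a translation if and only if $S_X=0$.
\end{proof}

For example, $q$ and $p+q^2$ define an Abelian group $H_0$ on $\bR^2$ with a
one-dimensional translation subgroup.

\section{Groups with translations}\label{with}
\subsection{The support of the centre}
\begin{Def}
The {\em support of the centre} is the subspace $W:=V\gz$.
\end{Def}

If $H$ is Abelian, $W$ is the support of its cubic form. For $z\in\gz$ we have
$zX=Xz$, and $S_z$ commutes with every $S_X$. Consequently
\begin{equation}\label{nucleus}
X(Yz)=z(XY)\,.
\end{equation}
The restriction of $\omega$ to $W$ is described by the bilinear forms
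\[ \sigma_{z,z'}(X,Y):=\omega(zX,z'Y)\,,\qquad z,z'\in\gz\,. \]

\begin{Lem}\label{sigmaLemma}
The form $\sigma_{z,z'}$ is alternating, every $S_X$ is skew with respect to it,
and
\begin{equation}\label{sigma}
\sigma_{z,z'}(X,Y)=\tfrac12\,\omega(zz',[X,Y])=-\tfrac12\,\omega(z',z[X,Y])\,.
\end{equation}
Moreover, $\gz(\gz\gz)=0$.
\end{Lem}

\begin{proof}
We have $\sigma_{z,z'}(X,Y)=-\omega(S_{z'}S_zX,Y)$. The operator $S_{z'}S_z$ is
self-adjoint with respect to $\omega$ and commutes with every $S_X$. This gives
the first two claims. Since $S_{z'}S_zX=X(zz')$, we obtain
$\sigma_{z,z'}(X,Y)=\omega(zz',XY)$, and alternating in $X,Y$ gives \eqref{sigma}.
In particular $\sigma_{z,z'}(X,\cdot)=0$ for $X\in\gz$, which means that
$z'(zX)=0$.
\end{proof}

\begin{Lem}\label{dzLemma}
$\dim\gd\gz\le\dim W^\perp+dr^2$.
\end{Lem}

\begin{proof}
Choose a complement $C$ of $\gz$ in $V$. The subspace
$\gz_1:=\{z\in\gz\mid Cz\subset\gz\}$ has codimension at most $r^2$ in $\gz$. It
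suffices to show that $\gd\gz_1\subset W^\perp$.

Fix $z\in\gz_1$ and $z'\in\gz$, and put $\phi(X,Y,Z):=\sigma_{z,z'}(XY,Z)$. By
Lemma \ref{sigmaLemma}, $\phi$ is symmetric in $Y,Z$ and vanishes for $Z\in\gz$.
So it vanishes for $Y\in\gz$ as well. For $Y\in C$ the vector $Yz$ is central,
and \eqref{nucleus} gives $\phi(X,Y,Z)=\sigma_{Yz,z'}(X,Z)$. Thus $\phi$ is
alternating in $X,Z$ for every $Y$. A trilinear form which is symmetric in one
pair of arguments and alternating in another is zero. Hence $z(XY)\perp W$ for
all $X,Y$.
\end{proof}

\begin{Prop}\label{supportProp}
If $d\le1$, then $W$ is isotropic. If $d\ge1$, then $W$ contains an isotropic
subspace of codimension at most $(d-1)(\dim W^\perp+dr^2)$.
\end{Prop}

\begin{proof}
If $\gz\gz\subset\ga$, then $W$ is isotropic by \eqref{sigma}. This covers the
case $d=0$. Otherwise $\gb:=\ga+\gz\gz$ has codimension at most $d-1$ in $V$. By
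Lemmas \ref{aLemma} and \ref{sigmaLemma}, $\gb\gz=\ga\gz$ is isotropic. Put
$\gz_2:=\gz\cap(\gd\gz)^\perp$. The last expression in \eqref{sigma} shows that
$V\gz_2\perp W$. Therefore $\gb\gz+V\gz_2$ is an isotropic subspace of $W$. The
quotient of $W$ by this subspace is an image of $V/\gb\otimes\gz/\gz_2$, so its
dimension is at most $(d-1)\dim\gd\gz$. Now apply Lemma \ref{dzLemma}.
\end{proof}

\begin{Th}\label{lowerThm}
Let $t$ be the dimension of the group of central translations in $H$. If $d=0$,
then $t\ge n$. If $d\ge1$, then
\[ t\;\ge\;\frac nd-(d-1)r^2-\frac{r(r+3)}2\;\ge\;\frac nd-5d^5\,. \]
\end{Th}

\begin{proof}
Put $m=\dim W^\perp$. For $z\in\gz\cap W^\perp$ the symmetric form
$\omega(zX,Y)=-\omega(z,XY)$ vanishes when $Y\in\gz$, so it descends to $V/\gz$.
If it is zero, $z$ is a central translation. Hence
\[ t\ge m-r-r(r+1)/2\,. \]
For $d=0$ we have $r=0$ and $m\ge n$. For $d\ge1$, Proposition \ref{supportProp}
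yields
\[ 2n-m=\dim W\le n+(d-1)(m+dr^2)\,, \]
that is, $m\ge n/d-(d-1)r^2$. Finally, $r\le2d^2$ by Lemma \ref{aLemma}, and
$4(d-1)d^4+2d^4+3d^2\le5d^5$.
\end{proof}

Since $n/d-5d^5$ decreases with $d$, this proves the lower bound in Theorem
\ref{main1}.

\subsection{Examples with few translations}
\begin{Prop}\label{sharpProp}
Let $d\ge2$, $k\ge1$ and $n=2d-1+kd$. There is a two-step nilpotent simply
transitive group of symplectic type on $\bR^{2n}$ whose commutator subgroup has
dimension $d$ and whose translation subgroup has dimension $2d-2+k$.
\end{Prop}

\begin{proof}
Take coordinates $v,v'\in\bR^{d-1}$ and $u\in\bR$, with momenta $\pi,\pi',\pi_u$.
For $1\le j\le k$ take further coordinates $\alpha_j\in\bR$ and
$\xi_j\in\bR^{d-1}$, with momenta $\beta_j$ and $\eta_j$. Consider the components
of
\begin{gather*}
v\,,\qquad v'\,,\qquad U=u+v\cdot v'\,,\qquad
P_0=\pi_u+\tfrac12\textstyle\sum_j\alpha_j^2\,,\\
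P=\pi+\pi_uv'-\textstyle\sum_j\alpha_j\eta_j\,,\qquad
P'=\pi'-\pi_uv+\sum_j\alpha_j\xi_j\,,\\
\alpha_j\,,\qquad \xi_j+\alpha_jv\,,\qquad \eta_j+\alpha_jv'\,,\qquad
\beta_j+v'\cdot\xi_j-v\cdot\eta_j+u\alpha_j\,.
\end{gather*}
The functions in the last line have constant brackets with each other and commute
with those in the first two lines. The only nonconstant brackets are
\[ \{P_i,P'_i\}=-2P_0\,,\qquad \{P_i,U\}=2v'_i\qquad(1\le i\le d-1)\,. \]
So, modulo constants, we obtain a two-step nilpotent Lie algebra whose commutator
is spanned by $P_0$ and the $v_i'$. The functions $v_i,v'_i,\alpha_j$ are linear,
and the quadratic parts of the others are linearly independent. Now apply Lemma
\ref{hamLemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
It remains to prove the upper bound. If $d=1$ or $n\le3d$, use the product of $n$
copies of $H_0$. Otherwise write $n=2d-1+kd+l$ with $k\ge1$ and $0\le l<d$. The
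product of the above group with $l$ copies of $H_0$ has a translation subgroup of
dimension $2d-2+k+l\le n/d+3d$.
\end{proof}

\subsection{The two-step nilpotent case}\label{twostep}
If $\gh$ has class at most two, then $\gd$ is central. So Theorem \ref{main2} is a
special case of the following result.

\begin{Th}\label{descentThm}
If $H$ is nilpotent and $[\gd,\gd^\perp]=0$, then $H$ contains a one-parameter
group of central translations.
\end{Th}

\begin{proof}
Call $e\in V$ {\em invariant} if $Ve=0$. By Lemma \ref{unipLemma} and Engel's
theorem, every nonzero subspace which is stable under all $S_X$ contains a nonzero
invariant vector. Choose an invariant vector $e\ne0$ which lies as deep as
possible in the lower central series of $\gh$. By \eqref{basic} we have
$S_e=\ad e$. We must show that this operator is zero. Suppose it is not.

Since $e\perp VV\supset\gd$, the hypothesis shows that $R:=\ker S_e$ contains
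$\gd$. Thus $R$ is an ideal of $\gh$. We also have $R^\perp=\im S_e=[e,V]\ne0$.
For $X\in R$ the operator $S_X$ commutes with $S_e$, and so preserves $R^\perp$.
By Engel's theorem,
\[ E:=\{Z\in R^\perp\mid RZ=0\}\ne0\,. \]
Let $Z\in E$, $X\in R$ and $Y\in V$. Using $[X,Y]\in R$, we compute
\begin{align*}
X(YZ)&=Y(XZ)+[X,Y]Z=0\,,\\
\omega(YZ,X)&=-\omega(Z,YX)=\omega(XZ,Y)+\omega(Z,[X,Y])=0\,.
\end{align*}
Hence $E$ is stable under all $S_Y$ and contains a nonzero invariant vector. This
vector lies in $[e,V]$, which contradicts the choice of $e$.
\end{proof}

If $e\ne0$ is a central translation, then $eV=Ve=0$ and $VV\subset e^\perp$. The
product and the form $\omega$ therefore descend to $e^\perp/\bR e$, where they
again satisfy \eqref{basic}. This reduction is inverse to the double extension
studied in \cite{V}. It does not raise the nilpotency class, so we obtain:

\begin{Cor}
If $H$ is nilpotent of class at most two, then $(V,\omega,S)$ can be reduced to
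the zero space by $n$ successive reductions along central translations.
\end{Cor}

\noindent{\em Example:} The Hamiltonians
\[ q_1\,,\qquad q_2+q_1^2\,,\qquad p_2+2q_1q_2\,,\qquad p_1-2q_1p_2+3q_2^2 \]
have just one nonconstant bracket: that of the fourth with the third is
$-4(q_2+q_1^2)$. They define a two-step nilpotent group on $\bR^4$ whose
translation subgroup is one-dimensional. So Theorem \ref{main2} cannot guarantee
more translations in general, and the bound $n$ fails already for $d=1$.

\section{Groups without translations}\label{without}
\subsection{A quadratic automorphism}\label{auto}
We write vectors in the plane as columns $v=(v^+,v^-)^T$. For such a vector $t$
let $\hat t$ be the traceless matrix defined by $\hat t\,v=\det(t,v)\,t$. Consider
the $14$-dimensional space with coordinates
\[ x=(c,\;s,\;b_i,\;e_i,\;f_i,\;r_i,\;z_i^+,\;z_i^-)\,,\qquad i=1,2\,, \]
and put
\[ t_i=\begin{pmatrix}c\\ b_i\end{pmatrix},\qquad
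u_i=\begin{pmatrix}-e_i&s\\-f_i&e_i\end{pmatrix},\qquad
w_i=u_iz_i-r_it_i\,. \]
We define a map $F=x+Q(x)$ by the components
\begin{equation}\label{Fdef}
\begin{gathered}
U_i=u_i+\hat t_i\,,\qquad R_i=r_i+\det(t_i,z_i)\,,\qquad Z_i=z_i+u_it_i\,,\\
B_1=b_1+w_2^+\,,\qquad B_2=b_2+w_1^+\,,\qquad C=c+w_1^--w_2^-\,.
\end{gathered}
\end{equation}
The traceless matrices $U_1$ and $U_2$ have the same upper right entry $s+c^2$, so
there are $14$ components. Their quadratic parts are
\begin{equation}\label{Qlist}
\begin{gathered}
c^2\,,\qquad cb_i\,,\qquad b_i^2\,,\qquad cz_i^--b_iz_i^+\,,\qquad
sb_i-ce_i\,,\qquad b_ie_i-cf_i\,,\\
w_i^+=sz_i^--e_iz_i^+-cr_i\,,\qquad
w_1^--w_2^-\,,\quad\text{where }\ w_i^-=e_iz_i^--f_iz_i^+-b_ir_i\,.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main4}]
Each polynomial in \eqref{Qlist} contains a monomial which occurs in no other. So
they are linearly independent.

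To invert $F$, put $k_i:=R_i-\det U_i$. From $\hat t_it_i=0$,
$\hat t_iz_i=\det(t_i,z_i)t_i$ and $U_i^2=-\det U_i$ we obtain
\begin{equation}\label{key}
Z_i=z_i+U_it_i\,,\qquad w_i=U_iz_i-R_it_i=U_iZ_i-k_it_i\,.
\end{equation}
Hence the following are polynomials in the components of $F$:
\begin{align*}
\beta_1&:=B_1-(U_2Z_2)^+=b_1-k_2c\,,\\
\beta_2&:=B_2-(U_1Z_1)^+=b_2-k_1c\,,\\
\gamma&:=C-(U_1Z_1)^-+(U_2Z_2)^-=c-k_1b_1+k_2b_2\,.
\end{align*}
The terms $k_1k_2c$ cancel in $\gamma+k_1\beta_1-k_2\beta_2$, and we find
\[ c=\gamma+k_1\beta_1-k_2\beta_2\,. \]
Now we recover successively $b_1=\beta_1+k_2c$, $b_2=\beta_2+k_1c$,
$z_i=Z_i-U_it_i$, $u_i=U_i-\hat t_i$ and $r_i=R_i-\det(t_i,z_i)$. So $F$ has a
polynomial inverse with integer coefficients.

It follows that $\det(1+JQ(x))=1$, where $JQ$ is the Jacobian matrix. Since $JQ$
is linear in $x$, it is nilpotent. For $N>14$, append the components
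$x_{15}+r_1^2,\ x_{16}+x_{15}^2,\ \dots,\ x_N+x_{N-1}^2$.
\end{proof}

Polarizing $Q$ gives the following reformulation, compare \cite{U}.

\begin{Cor}
In characteristic different from two there is a $14$-dimensional commutative
algebra $A$ with $A^2=A$ in which all multiplication operators are nilpotent.
\end{Cor}

\subsection{An example in dimension 28}
We return to the real numbers. A vector field on $\bR^{14}$ is called
{\em bi-affine} if it is affine both in the coordinates $x$ and in the coordinates
$F$.

\begin{Prop}\label{biaffProp}
There is a $14$-dimensional Lie algebra $\gk$ of bi-affine vector fields whose
values at $0$ span $\bR^{14}$ and which act nilpotently on the affine functions of
$x$. No nonzero bi-affine field is constant in the coordinates $x$.
\end{Prop}

\begin{proof}
The functions $(c,b_i,z_i;U_i,k_i)$ form a third global coordinate system, which
agrees with $x$ to first order at $0$. We define three families of vector fields
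$\xi$ in these coordinates. Coordinates which are not mentioned are annihilated.

(i) {\em The seven coordinate fields of $c,b_i,z_i^\pm$.} Here $\xi t_i$ and
$\xi z_i$ are constant, and $\xi U_i=\xi R_i=0$. Then $\xi u_i=-\xi\hat t_i$ and
$\xi r_i=-\xi\det(t_i,z_i)$ are linear in $x$. By \eqref{key},
\[ \xi Z_i=\xi z_i+U_i\,\xi t_i\,,\qquad \xi w_i=U_i\,\xi z_i-R_i\,\xi t_i \]
are affine in $F$. So $\xi$ is bi-affine.

(ii) {\em The five-dimensional family $\xi_M$.} Here $M=(M_1,M_2)$ is a pair of
traceless matrices with the same upper right entry, and
\[ \xi_MU_i=M_i\,,\qquad \xi_Mz_i=-M_it_i\,. \]
Since $\xi_Mk_i=0$, we obtain
\[ \xi_MR_i=-\tr(M_iU_i)\,,\qquad \xi_MZ_i=0\,,\qquad \xi_Mw_i=M_iZ_i\,. \]
These are affine in $F$. Moreover $\xi_Mu_i=M_i$ and, because
$\tr(M_i\hat t_i)=\det(t_i,M_it_i)$, we have $\xi_Mr_i=-\tr(M_iu_i)$. So $\xi_M$
is bi-affine.

(iii) {\em Two fields $\eta_1,\eta_2$.} Let
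$\nu=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and put
\[ \eta_1k_1=1\,,\qquad \eta_1t_2=\nu t_2\,,\qquad \eta_1z_2=\nu z_2\,,\qquad
\eta_1U_2=[\nu,U_2]\,. \]
This is consistent, because $\eta_1c=0$ and the upper right entry of $[\nu,U_2]$
is zero. The formulas for $U_2,R_2,Z_2,w_2$ are $\mathrm{SL}_2$-equivariant. Hence
\begin{gather*}
\eta_1u_1=0\,,\qquad\eta_1u_2=[\nu,u_2]\,,\qquad
\eta_1r_1=\eta_1R_1=1\,,\qquad\eta_1r_2=\eta_1R_2=0\,,\\
\eta_1Z_1=0\,,\qquad\eta_1Z_2=\nu Z_2\,,\qquad
\eta_1w_1=-t_1\,,\qquad\eta_1w_2=\nu w_2\,.
\end{gather*}
It follows that $\eta_1B_1=0$, $\eta_1B_2=c-c=0$ and
$\eta_1C=-b_1-w_2^+=-B_1$. So $\eta_1$ is bi-affine. The field $\eta_2$ is defined
by exchanging the indices $1$ and $2$, and it satisfies $\eta_2C=B_2$.

Let $\gk$ be the span of these $14$ fields. They are linearly independent at $0$.
In the third coordinate system one sees that the fields (ii) and (iii) normalize
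the Abelian algebra (i), that the $\xi_M$ commute, and that
\[ [\eta_1,\eta_2]=0\,,\qquad [\xi_M,\eta_1]=\xi_{(0,[\nu,M_2])}\,,\qquad
[\xi_M,\eta_2]=\xi_{([\nu,M_1],0)}\,. \]
So $\gk$ is a Lie algebra. By the formulas above, each of its elements maps the
functions in any one of the groups
\[ 1\,;\qquad c\,;\qquad b_i,\,s\,;\qquad e_i,\,z_i^+\,;\qquad f_i,\,z_i^-\,;
\qquad r_i \]
into the span of the preceding groups. This proves the nilpotency.

Finally, let $\xi$ be bi-affine and constant in the coordinates $x$. Each
$\xi F_j$ is affine in both $x$ and $F$. Since the $Q_j$ are linearly independent,
$\xi F_j$ is constant, and so $\xi Q=0$. Applying this successively to $c^2$,
$b_i^2$, $\det(t_i,z_i)$, $u_it_i$ and $w_i^+$, we see that $\xi$ annihilates $c$,
$b_i$, $z_i$, $u_i$ and $r_i$. Thus $\xi=0$.
\end{proof}

The passage to a symplectic group is a twisted cotangent construction, as studied
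in \cite{NB,V}.

\begin{proof}[Proof of Theorem \ref{main3} for $n=14$]
On $T^*\bR^{14}$, with momenta $p$, consider the functions
\[ h_\xi=\la p,\xi(x)\ra\quad(\xi\in\gk)\,,\qquad F_1(x),\dots,F_{14}(x)\,. \]
They have degree at most two, and their differentials at $0$ span the cotangent
space. Their brackets are
\[ \{h_\xi,h_{\xi'}\}=h_{[\xi,\xi']}\,,\qquad \{h_\xi,F_j\}=\xi F_j\,,\qquad
\{F_j,F_l\}=0\,. \]
Since $\xi F_j$ is affine in $F$, they span a Lie algebra of dimension $28$ modulo
constants. It is nilpotent, because $\gk$ acts faithfully and nilpotently on the
polynomials of degree at most two in $x$. If $h_\xi+\sum\lambda_jF_j$ has zero
quadratic part, then $\xi$ is constant and $\sum\lambda_jQ_j=0$. So $\xi=0$ and
$\lambda=0$. Now apply Lemma \ref{hamLemma}.
\end{proof}

\subsection{Examples of class at most five}
The second construction is independent of the first. It borrows two devices from
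the non-symplectic examples of Auslander and Fried \cite{A,F}: a pencil of
nilpotent $3\times3$ matrices without common kernel, and the twisting of a
translation by a linear symmetry. For $s\in\bR^2$ put
\[ \lambda(s)=\begin{pmatrix}0&0&0\\0&0&0\\s_1&s_2&0\end{pmatrix},\qquad
\rho(s)=\begin{pmatrix}0&0&s_2\\0&0&-s_1\\0&0&0\end{pmatrix}. \]
Let $k\ge6$ and $0\le l\le5$. Let $E$ be the $6k$-dimensional space of pairs
$(\xi,\xi')$ of a $3\times k$ and a $k\times3$ matrix, with the indefinite scalar
product
\[ \la(\xi,\xi'),(\eta,\eta')\ra=\tr(\xi'\eta)+\tr(\eta'\xi)\,. \]
Choose linearly independent $k\times k$ matrices $\alpha_0,\dots,\alpha_{l+2}$ in
the upper right $3\times(k-3)$ block. Define operators on $E$ by
\[ D(s)(\xi,\xi')=(\rho(s)\xi,\;\xi'\lambda(s))\,,\qquad N(s)=D(s)+D(s)^*\,,
\qquad A_j(\xi,\xi')=(\xi\alpha_j,\;-\alpha_j\xi')\,. \]
We write $D(s)=s_1D_1+s_2D_2$ and $N(s)=s_1N_1+s_2N_2$.

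\begin{Lem}\label{pencilLemma}
\begin{itemize}
\item[(i)] $D_iD_{i'}=0$, and $N(s)D_i=-D_i^*N(s)$ is skew.
\item[(ii)] The $A_j$ are skew, commute with $D_i$ and $D_i^*$, and satisfy
$A_jA_{j'}=0$.
\item[(iii)] $\ker N_1\cap\ker N_2=0$, and $D_1,D_2,A_0,\dots,A_{l+2}$ are
linearly independent.
\end{itemize}
\end{Lem}

\begin{proof}
We have $D(s)^*(\xi,\xi')=(\lambda(s)\xi,\xi'\rho(s))$. Since
$\lambda(s)\rho(s)=0$, this gives $D(s)^*D(s)=0$. Clearly $D(s)D(s')=0$, and (i)
follows by polarization. Claim (ii) is immediate from the definitions. For (iii),
note that the matrices $\lambda(s)+\rho(s)$ have no common left or right kernel.
Moreover, $\rho(s)\xi+\xi\alpha=0$ for all $\xi$ forces $\rho(s)$ and $\alpha$ to
be scalar, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} for $n\ge41$]
Write $n=5+6k+l$ with $k,l$ as above. Take coordinates $w_0,\dots,w_{l+2}$,
$s_1,s_2$ and $x\in E$, with momenta $\pi_0,\dots,\pi_{l+2}$, $\theta_1,\theta_2$
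and $p\in E$, where $\{\la p,v\ra,\la x,v'\ra\}=\la v,v'\ra$. Put $w=(w_1,w_2)$.
For $i=1,2$ consider the following $2n$ Hamiltonians, counting the components of
the $E$-valued functions $y$ and $y'$:
\begin{align*}
y&=p+N(w)x\,, & y'&=x+N(s)x-w_0p\,,\\
\sigma_i&=s_i+w_0w_i\,, & L_i&=\theta_i-\la p,D_ix\ra\,,\\
P_0&=\pi_0-w_1\theta_1-w_2\theta_2\,, &
P_i&=\pi_i-w_0\theta_i+\tfrac12\la N_ix,x\ra\,,\\
P_j&=\pi_j+w_j^2\quad(3\le j\le l+2)\,, &
K_j&=w_j+\la p,A_jx\ra\quad(0\le j\le l+2)\,.
\end{align*}
Their linear parts are the coordinates. Since $N(s)$ is symmetric, the components
of $y$ commute with each other, as do those of $y'$, and
\[ \{\la y,v\ra,\la y',v'\ra\}=\la v,v'\ra+\la v,N(\sigma)v'\ra\,. \]
Using Lemma \ref{pencilLemma} (i) and (ii), we compute
\begin{align*}
\{P_0,y\}&=0\,, & \{P_0,y'\}&=-y\,,\\
\{L_i,y\}&=D_i^*y\,, & \{L_i,y'\}&=D_i^*y'\,,\\
\{K_j,y\}&=A_jy\,, & \{K_j,y'\}&=A_jy'\,,
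\end{align*}
while $P_j$ commutes with $y$ and $y'$ for $j\ge1$. All remaining brackets are
constant. For $\{L_i,P_{i'}\}$ and $\{K_j,P_i\}$ this holds because $N_{i'}D_i$ and
$N_iA_j$ are skew.

Modulo constants we thus obtain a semidirect sum $\gb\ltimes\gm$. Here $\gb$ is
the Abelian algebra spanned by the $P_j,L_i,K_j$, and $\gm$ is spanned by
$y,y',\sigma$. The $\sigma_i$ are central and span $[\gm,\gm]$. The operators by
which $\gb$ acts on $\gm$ commute. They are spanned by three families, coming from
$P_0$, the $L_i$ and the $K_j$, and the product of two operators from the same
family is zero. So every product of four of them vanishes.

Consider an iterated bracket of six elements of $\gb\cup\gm$. It clearly vanishes
unless exactly two of them lie in $\gm$. In that case the identity
$[[b,m],m']=-[m,[b,m']]$, valid for $b\in\gb$ and $m,m'\in\gm$, lets us move the
four elements of $\gb$ onto one element of $\gm$. So the bracket vanishes again,
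and the Lie algebra is nilpotent of class at most five.

Suppose that a linear combination of the Hamiltonians has zero quadratic part. The
monomials $w_0w_i$, $w_1\theta_1$, $w_0\theta_i$ and $w_j^2$ show that the
$\sigma_i$ and the $P_j$ do not occur. The terms $w_0p$ exclude $y'$. By Lemma
\ref{pencilLemma} (iii), the terms $N(w)x$ exclude $y$, and the terms which are
bilinear in $p$ and $x$ exclude the $L_i$ and the $K_j$. Now apply Lemma
\ref{hamLemma}.
\end{proof}

\begin{Rem}
The Hamiltonians in both constructions have rational coefficients. By Malcev's
criterion, a simply connected nilpotent Lie group with rational structure
constants contains a cocompact lattice $\Gamma$. So we obtain compact complete
affine manifolds $\Gamma\backslash\bR^{2n}$ with a parallel symplectic form and
nilpotent fundamental group, whose linear holonomy representation is faithful.
\end{Rem}

\begin{Rem}
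By Theorems \ref{main2} and \ref{main3}, the least nilpotency class of a simply
transitive group of symplectic type without translations is three, four or five.
We do not know which. The true order in $d$ of the error term in Theorem
\ref{main1} is also open.
\end{Rem}

\end{document}
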